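\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Stability for the interaction energy in the energy norm:\\ when Guo's conjecture holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo conjectured that the gain in Coulomb energy under symmetric decreasing rearrangement controls the squared energy distance from a density to a translate of its rearrangement. Yan and Yao disproved this in dimensions $n\ge3$ by displacing a narrow spike. We show that displacements of this kind are the only obstruction. For the power-law potentials of degree $k\in(1-n,2)$, including the Newtonian potential in every dimension, the conjectured inequality holds for all densities, with a constant depending only on $n$ and $k$, once each dyadic layer of the rearrangement is given its own translation. It holds exactly as conjectured for all even densities, and the range of $k$ is optimal for $n\ge2$. For a prescribed rearrangement, it holds if and only if an explicit Cheeger-type constant is finite. In the Newtonian case we find the sharp dependence on the $L^1$ and $L^\infty$ norms, with no assumption on the support. We also obtain a quantitative form of a compactness theorem of Burchard and Guo.
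\end{abstract}
\maketitle

\section{Introduction}

For $-n<k<2$, let $W=W_k$ be the potential on $\R^n$ given by $W_k(x)=-|x|^k/k$ if $k\ne0$, and $W_0(x)=-\log|x|$. We write
\[
\langle f,g\rangle:=\iint f(x)g(y)W(x-y)\,dxdy,\qquad \E[f]:=\langle f,f\rangle .
\]
The Newtonian potential is a positive multiple of $W_{2-n}$, and in $\R^3$ it gives the Coulomb energy. Let $\rho^*$ denote the symmetric decreasing rearrangement of $\rho\geq 0$. By Riesz's inequality \cite[Section 3.7]{LL}, the \emph{deficit}
\[
D(\rho):=\E[\rho^*]-\E[\rho]
\]
is nonnegative, and it vanishes only for translates of $\rho^*$ \cite{Lieb}.

The energy is itself the square of a norm, namely a multiple of the $\dot H^{-(n+k)/2}$ norm (on functions of mean zero, if $k\ge0$). In the Newtonian case this is the $L^2$ norm of the gravitational field of a star, or of the velocity of a planar flow. For the Coulomb energy, Guo conjectured (see \cite[Eq.~(3)]{BC}) that the deficit controls this norm:
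\begin{equation}\label{guo}
D(\rho)\ \ge\ c\,\inf_{a\in\R^n}\E[T_a\rho-\rho^*],\qquad T_a\rho:=\rho(\cdot+a).
\end{equation}
The two sides have the same homogeneity under multiplication and dilation. The qualitative counterpart of \eqref{guo} is the theorem of Burchard and Guo \cite{BG}, which reduces the compactness of minimizing sequences for stars and galaxies to the radial case.

Let us recall what is known. For characteristic functions, the deficit controls the square of the $L^1$ asymmetry. This is due to Burchard and Chambers \cite{BC,BC2}, Fusco and Pratelli \cite{FP}, and Frank and Lieb \cite{FL}, the last building on Christ \cite{Christ}. Related estimates in $L^1$ include those of Carlen and Maggi \cite{CM}, of Lemou \cite{Lemou}, and the recent sharp form of Talenti's inequality \cite{ALM}. Yan and Yao \cite{YY} treated bounded densities, in $L^1$ and in the Wasserstein distance, with constants that depend on the size of a support.

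Yan and Yao also obtained the closest earlier results on \eqref{guo}. For the Newtonian potential and $\operatorname{supp}\rho\subset B(0,R)$, they proved it with
\begin{equation}\label{yy}
c=c(n)\,\frac{\|\rho\|_1}{\|\rho\|_\infty R^n},
\end{equation}
and they left open whether these powers are sharp. They also showed that for $n\ge3$ no constant $c(n)$ can work. Their example is a ball together with a tall spike of small mass, placed away from its center.

These results do not say whether the spike is the only obstruction, for which $\rho^*$ the conjecture is true, or what replaces it for densities that are unbounded or spread over many scales. The goal of this paper is to answer these three questions.

\subsection{Our results}
By a \emph{density} we mean a nonzero function $\rho\ge0$ whose level sets $E_t:=\{\rho>t\}$, $t>0$, have finite measure, and such that $\iint\rho^*(x)\rho^*(y)W_+(x-y)\,dxdy<\infty$. If $k\ge0$, we also require $\rho\in L^1$ and $\int_{|x|>1}\rho|W|<\infty$. These conditions just make the energies finite. A density may be unbounded, and for $k<0$ its mass may be infinite.

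Let $r_t$ be the radius of the ball $E_t^*$. We cut $\rho$ into horizontal \emph{layers} according to the size of its level sets:
\[
J_j:=\{t>0:2^{j-1}<r_t\le2^j\},\qquad \rho_j:=\int_{J_j}1_{E_t}\,dt\qquad(j\in\mathbb Z).
\]
Then $\rho=\sum_j\rho_j$ and $\rho^*=\sum_j\rho_j^*$. Our first result is a form of \eqref{guo} that is true for every density.

\begin{theorem}\label{thm1}
Let $n\ge1$ and $1-n<k<2$. For every density $\rho$ there are points $a_j\in\R^n$ such that $\tilde\rho:=\sum_j\rho_j^*(\cdot-a_j)$ satisfies
\begin{equation}\label{main}
\E[\rho-\tilde\rho]\le C(n,k)\,D(\rho)\qquad\text{and}\qquad 0\le\E[\rho^*]-\E[\tilde\rho]\le C(n,k)\,D(\rho).
\end{equation}
\end{theorem}

Thus every density is within energy distance $C\sqrt{D(\rho)}$ of a stack of radial layers whose deficit is at most $CD(\rho)$. A characteristic function has a single layer, so \eqref{guo} holds for sets with $c=c(n,k)$. Any symmetry that fixes the center has the same effect.

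\begin{theorem}\label{thm2}
Let $n\ge1$ and $1-n<k<2$. If a density $\rho$ is even, or more generally is invariant under a subgroup of $O(n)$ with no nonzero fixed vector, then
\begin{equation}\label{even}
D(\rho)\ge c(n,k)\,\E[\rho-\rho^*].
\end{equation}
If $n\ge2$ and $-n<k\le1-n$, then \eqref{guo} fails already for characteristic functions of ellipsoids.
\end{theorem}

\noindent\textbf{Remarks.} 1. For $k\ge2$ the energy no longer defines a norm, so neither end of the range can be moved when $n\geq 2$.

2. Since $\E[T_a\rho-\rho^*]+D(\rho)=2\langle\rho^*-T_a\rho,\rho^*\rangle$, inequality \eqref{guo} is equivalent to
\[
\frac{2c}{1+c}\,\inf_a\,\langle\rho^*-T_a\rho,\rho^*\rangle\ \le\ D(\rho)\ \le\ 2\inf_a\,\langle\rho^*-T_a\rho,\rho^*\rangle .
\]
So it determines the deficit up to a constant factor, and no remainder of larger order is possible. It is an analogue of the strong isoperimetric inequality of Fusco and Julin \cite{FJ}.

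\medskip
Next we fix the profile $\rho^*$ and drop the symmetry. Let $\Gamma(\rho^*)\in[0,\infty]$ be the smallest constant such that
\[
\inf_a\E[T_a\rho-\rho^*]\le\Gamma(\rho^*)\,D(\rho)\quad\text{for all densities $\rho$ with rearrangement $\rho^*$}.
\]
Let $M(R):=\int_{\{t:\,r_t\le R\}}|E_t|\,dt$ be the mass of the part of $\rho^*$ above the height $\rho^*(R)$. Put $M_\infty:=\|\rho\|_1\in(0,\infty]$. For $0<u<M_\infty$ and $d\geq 0$, define
\[
r(u):=\inf\{R:M(R)\ge u\},\qquad q(u,d):=\int_{r(u)}^\infty M(R)\min\Big\{\frac{d^2}{R^2},1\Big\}R^{k-1}\,dR .
\]
Up to constants, $q(u,d)$ is the work per unit mass needed to shift the centered ball of radius $r(u)$ by a distance $d$ in the field of $\rho^*$. Finally, set
\begin{equation}\label{kappa}
\kappa(\rho^*):=\sup_{d>0,\ 0<m<M_\infty}\frac{\min\big\{\int_0^mq(u,d)\,du,\ \int_m^{M_\infty}q(u,d)\,du\big\}}{m\,q(m,d)} .
\end{equation}

\begin{theorem}\label{thm3}
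Let $n\ge1$ and $1-n<k<2$. For every density,
\[
c(n,k)\,\kappa(\rho^*)\le1+\Gamma(\rho^*)\le C(n,k)\,\kappa(\rho^*)^2 .
\]
In particular, \eqref{guo} holds with some $c>0$ for all rearrangements of $\rho^*$ if and only if $\kappa(\rho^*)<\infty$.
\end{theorem}

\noindent\textbf{Remarks.} 1. The lower bound uses only one kind of competitor, in which the part of $\rho^*$ above some height is translated rigidly. So if \eqref{guo} holds for these competitors, it holds for all rearrangements. The gap between $\kappa$ and $\kappa^2$ is the usual one in inequalities of Cheeger type \cite{Cheeger}.

2. For the Coulomb energy in $\R^3$ and $\rho^*=|x|^{-\gamma}1_{\{|x|<1\}}$ with $0<\gamma<\frac52$, the conjecture is true if and only if $\gamma\ne\frac32$. See Remark~\ref{rmk_power}.

\medskip
For the Newtonian potential, we remove the support condition from \eqref{yy} and show that the powers there are sharp.

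\begin{theorem}\label{thm4}
Let $n\ge1$ and $k=2-n$. Let $\rho\in L^1\cap L^\infty$ be a density, and let $R_h$ be the radius of the centered ball that carries half the mass of $\rho^*$. Then
\begin{equation}\label{newton}
D(\rho)\ge c(n)\,\frac{\|\rho\|_1}{\|\rho\|_\infty R_h^n}\,\inf_a\E[T_a\rho-\rho^*].
\end{equation}
There are densities supported in the unit ball, with $\|\rho\|_1$ and $R_h$ comparable to $1$ and $\|\rho\|_\infty$ arbitrarily large, for which the reverse inequality holds with a constant $C(n)$.
\end{theorem}

\noindent\textbf{Remark.} The planar Euler flow of a bounded, compactly supported vorticity $\rho\ge0$ conserves $\rho^*$ and $\E[\rho]$. Hence \eqref{newton} bounds the $L^2$ distance from the velocity to a translate of the circular flow, for all time and however the support grows. Under $m$-fold symmetry with $m\ge2$, \eqref{even} gives such a bound with an absolute constant and no translation.

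\medskip
Our last result is the dual form of \eqref{guo}. For $k<0$ put $s=\frac{n+k}2$, and let $\|\cdot\|$ be the multiple of the $\dot H^s$ norm for which $\|W*f\|^2=\E[f]$.

\begin{theorem}\label{thm5}
Let $1-n<k<0$. Let $\rho_0=\rho_0^*$ be a density, $U_0=W*\rho_0$, and $\Gamma=\Gamma(\rho_0)<\infty$.

\textup{(a)} For every nonnegative $U\in\dot H^s$,
\[
\inf_a\|T_aU-U_0\|^2\le(1+\Gamma)\Big(\|U\|^2-2\int U^*\rho_0+\|U_0\|^2\Big).
\]
In particular, if $U^*=U_0$, then $\inf_a\|T_aU-U^*\|^2\le(1+\Gamma)\big(\|U\|^2-\|U^*\|^2\big)$.

\textup{(b)} If moreover $k\le2-n$, then for every density $\rho$,
\[
\inf_a\E[T_a\rho-\rho_0]\le2(1+\Gamma)\big(D(\rho)+\E[\rho^*-\rho_0]\big).
\]
\end{theorem}

\noindent\textbf{Remarks.} 1. Part (a) is a P\'olya--Szeg\H o inequality with a quadratic remainder in the strong norm, in the spirit of \cite{BE}. It covers all $s\in(\frac12,\frac n2)$, including orders $s>1$. The passage to the dual form is in the spirit of Carlen \cite{Carlen}.

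2. Part (b) makes the theorem of \cite{BG} quantitative, with a constant that depends only on the limiting profile. Let $\mathcal F=\mathcal S-\E$ be any functional with $\mathcal S[\rho^*]\le\mathcal S[\rho]$. If $\mathcal F[\rho]-\mathcal F[\rho_0]\ge c\,\E[\rho-\rho_0]$ for radially decreasing $\rho$, then for all densities
\[
\mathcal F[\rho]-\mathcal F[\rho_0]\ge\frac{\min\{1,c\}}{2(1+\Gamma)}\inf_a\E[T_a\rho-\rho_0].
\]

\subsection{Strategy of proof}
We start from an idea of Yan and Yao \cite{YY}. The deficit of the quadratic potential is a difference of second moments, and a truncated quadratic potential can be handled by separating the near mass from the far mass. They extract one such potential from $W$, at the scale of the support. We instead write $W$ as a superposition of truncated quadratic potentials at all scales $R$. At scale $R$ we keep only the layers much smaller than $R$, and we show that each layer has one center that is nearly optimal at all larger scales. This controls both the shapes of the layers and their relative positions.

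To bound the energy distance, we write $W$ as a superposition of Gaussians. At scale $R$, the layers smaller than $R$ are controlled by their second moments. A layer of radius $r>R$ is seen mainly through its boundary, and its contribution carries a factor $(R/r)^{n+k-1}$. These factors are summable exactly when $k>1-n$.

After Theorem~\ref{thm1}, only the centers $a_j$ remain. Guo's inequality then reduces to a nonlinear discrete Hardy inequality, for which \eqref{kappa} is the Cheeger condition.

\subsection{Organization of the paper}
Section~\ref{sec2} contains the lower bound for the deficit. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec3}, Theorem~\ref{thm3} in Section~\ref{sec4}, and Theorems~\ref{thm4} and~\ref{thm5} in Section~\ref{sec5}.

\subsection{Notations}
We write $X\lesssim Y$ if $X\le C(n,k)Y$, and $X\sim Y$ if also $Y\lesssim X$. We let $B_r=B(0,r)$, and $\E_V$ denotes the energy with potential $V$. We put
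\[
\phi_R(x):=\min\{|x|^2/R^2,1\},\qquad G_R(x):=e^{-|x|^2/R^2},
\]
and use $\phi_R$ for scalar arguments as well. Note that $\sqrt{\phi_R}$ is subadditive. Finally,
\[
m_j:=\int\rho_j,\qquad M_l:=M(2^l)=\sum_{j\le l}m_j,\qquad L:=128,\qquad R_l:=L2^l .
\]
Each $M_l$ is finite, because $\rho^*$ is locally integrable.

\section{Reducing to truncated quadratic potentials}\label{sec2}

In this section $-n<k<2$. Differentiating in $|x|$, one checks that for some $c_k,c_k'>0$ and all $x,y\ne0$,
\begin{equation}\label{kernel}
W(y)-W(x)=c_k\int_0^\infty\big(\phi_R(x)-\phi_R(y)\big)R^{k-1}dR=c_k'\int_0^\infty\big(G_R(y)-G_R(x)\big)R^{k-1}dR .
\end{equation}
The integrands do not change sign. Let $|y|\to\infty$ if $k<0$, and fix $|y|=1$ if $k\ge0$. Fubini's theorem then gives
\begin{align}
D(\rho)&=c_k\int_0^\infty\Delta_R(\rho)R^{k-1}dR,&\Delta_R(\rho)&:=\E_{1-\phi_R}[\rho^*]-\E_{1-\phi_R}[\rho]\ge0,\label{Drep}\\
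\E[f]&=c_k'\int_0^\infty\|f\|_R^2\,R^{k-1}dR,&\|f\|_R^2&:=\E_{G_R}[f].\label{Erep}
\end{align}
Here $f$ is any function whose energy converges absolutely, with mean zero if $k\ge0$. Since $G_R$ has positive Fourier transform, $\|\cdot\|_R$ is a Hilbert norm, also on finite signed measures.

For $0\le\mu\in L^1$ and $b\in\R^n$, define the \emph{excess}
\[
e_R(\mu;b):=\int\mu(x)\phi_R(x-b)\,dx-\int\mu^*\phi_R\,dx .
\]
It is nonnegative by the Hardy--Littlewood inequality, and it is additive over the level sets of $\mu$. If $R\ge R'$, then $R^2\phi_R-R'^2\phi_{R'}$ is radially nondecreasing, so
\begin{equation}\label{mono}
R^2e_R(\mu;b)\ge R'^2e_{R'}(\mu;b).
\end{equation}

The next lemma provides a center that works at all large scales at once. The splitting into near and far mass follows the proof of \cite[Theorem 1.1]{YY}.

\begin{lemma}\label{center}
Let $\mu\ge0$ have mass $m\in(0,\infty)$, and suppose that $\mu^*$ vanishes outside $B_r$. There is a point $a$ such that for all $R\ge Lr$ and $b\in\R^n$,
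\begin{equation}\label{center_eq}
e_R(\mu;b)\sim e_R(\mu;a)+m\,\phi_R(b-a)\qquad\text{and}\qquad\Delta_R(\mu)\gtrsim m\,e_R(\mu;a).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $m=r=1$. Write $\phi=R^2\phi_R$, $e(b)=R^2e_R(\mu;b)$ and $I=\int\mu^*|x|^2\le1$. Then $e(b)\le R^2$, and
\[
R^2\Delta_R(\mu)=\iint\mu(x)\mu(y)\phi(x-y)\,dxdy-2I .
\]
Let $s$ be the smallest of the numbers $8,16,32,\dots$ such that some ball $B(p,s)$ carries mass at least $\frac9{10}$. Put $\mu'=\mu1_{B(p,3s)}$, $\mu''=\mu-\mu'$ and $\eta=\int\mu''\le\frac1{10}$. Let $a$ be the center of mass of $\mu'$. It does not depend on $R$, and $|a-p|\le\frac32s$.

\smallskip
\noindent\textbf{Case 1.} $R<10s$. Then $s\ge16$, so every ball of radius $s/2$ misses mass at least $\frac1{10}$. Hence $\int\mu(x)\phi(x-b)\,dx\ge R^2/4000\ge4$ for every $b$. It follows that $e(b)\sim R^2$ for every $b$, and $R^2\Delta_R(\mu)\gtrsim R^2$. This gives \eqref{center_eq}.

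\smallskip
\noindent\textbf{Case 2.} $R\ge10s$. Set
\[
X:=\int\mu'|x-a|^2dx-I+\eta,\qquad Y:=\int\mu''\phi(x-a)\,dx .
\]
The function $\mu^*-(\mu')^*$ is nonnegative, has mass $\eta$ and vanishes outside $B_1$. So $\int\mu'|x-a|^2\ge\int(\mu')^*|x|^2\ge I-\eta$, that is, $X\ge0$. Outside $B(p,3s)$ we have $|x-a|\ge12$, so $Y\ge144\eta$.

If $|b-a|\le R/2$, then $|x-b|\le R$ on $B(p,3s)$, and therefore
\[
e(b)=X-\eta+(1-\eta)|b-a|^2+\int\mu''\phi(x-b)\,dx .
\]
The last integral lies between $\frac12Y-\eta|b-a|^2$ and $2Y+2\eta|b-a|^2$. Thus $e(b)\sim X+Y+|b-a|^2$, and in particular $e(a)\sim X+Y$. If $|b-a|>R/2$, then $|x-b|\ge R/4$ on $B(p,s)$, so $e(b)\sim R^2\sim e(a)+\phi(b-a)$. This proves the first claim.

For $x,y\in B(p,3s)$ we have $\phi(x-y)=|x-y|^2$. For $x\notin B(p,3s)$ and $y\in B(p,s)$ we have $|x-y|\ge\frac23|x-p|\ge\frac49|x-a|$, so $\phi(x-y)\ge\frac16\phi(x-a)$. Consequently
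\[
R^2\Delta_R(\mu)\ge2(1-\eta)(X+I-\eta)+\tfrac3{10}Y-2I\ge X+\tfrac3{10}Y-4\eta\gtrsim X+Y ,
\]
which is the second claim.
\end{proof}

From now on, $a_j$ is the point given by Lemma~\ref{center} for $\mu=\rho_j$ and $r=2^j$ (and $a_j=0$ if $m_j=0$). For any sequence $\mathbf b=(b_j)$ of points, define
\[
P(\mathbf b):=\sum_{l\in\mathbb Z}2^{lk}M_l\sum_{j\le l}e_{R_l}(\rho_j;b_j),\qquad S(\mathbf b):=\sum_{l\in\mathbb Z}2^{lk}\sum_{i,j\le l}m_im_j\,\phi_{R_l}(b_i-b_j).
\]

\begin{proposition}\label{lower}
For every density $\rho$, the sequence $\mathbf a=(a_j)$ satisfies $P(\mathbf a)+S(\mathbf a)\lesssim D(\rho)$.
\end{proposition}

\begin{proof}
Fix $l$ with $M_l>0$. Let $\mu=\sum_{j\le l}\rho_j$, and let $c_l$ be its center from Lemma~\ref{center} with $r=2^l$. Since $\rho^*=\mu^*+(\rho-\mu)^*$, Riesz's inequality applied to the terms containing $\rho-\mu$ gives $\Delta_R(\rho)\ge\Delta_R(\mu)$. For $R_l\le R\le R_{l+1}$, we use Lemma~\ref{center} for $\mu$, then \eqref{mono}, and then Lemma~\ref{center} for each $\rho_j$:
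\[
\Delta_R(\rho)\gtrsim M_l\sum_{j\le l}e_{R_l}(\rho_j;c_l)\gtrsim M_l\sum_{j\le l}\Big(e_{R_l}(\rho_j;a_j)+m_j\phi_{R_l}(a_j-c_l)\Big).
\]
Moreover, $\sum_{i,j\le l}m_im_j\phi_{R_l}(a_i-a_j)\le4M_l\sum_{j\le l}m_j\phi_{R_l}(a_j-c_l)$. Inserting these bounds into \eqref{Drep} finishes the proof.
\end{proof}

\section{Stability with respect to the energy distance}\label{sec3}

We first estimate one level set at one scale.

\begin{lemma}\label{set}
Let $|E|=|B_r|$, $f=1_E-1_{B_r}$, $R'\ge2r$ and $e=e_{R'}(1_E;0)$. Then
\[
\|f\|_R^2\lesssim|E|\,e\quad\text{for }R\ge R',\qquad\qquad\|f\|_R^2\lesssim R^{n-1}\frac{R'^3}{r^2}\,e\quad\text{for }R\le R'.
\]
\end{lemma}

\begin{proof}
Let $B=B_r$ and $d(x)=\big||x|-r\big|$. Since $f$ has mean zero,
\begin{equation}\label{ed}
e=\int_{E\Delta B}|\phi_{R'}(x)-\phi_{R'}(r)|\,dx\ge\frac r{R'^2}\int_{E\Delta B}\min\{d(x),r\}\,dx .
\end{equation}

Let $R\ge R'$. We have $f=\int f(x)(\delta_x-\delta_0)\,dx$ and $\|\delta_x-\delta_0\|_R^2=2(1-G_R(x))\le2\phi_{R'}(x)$. Therefore
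\[
\|f\|_R\lesssim\frac r{R'}\,|B\setminus E|+\int_{E\setminus B_{2r}}\sqrt{\phi_{R'}}\,dx .
\]
As $|\{x\in B:d(x)<h\}|\lesssim r^{n-1}h$, inequality \eqref{ed} gives $|B\setminus E|^2\lesssim r^{n-1}\int_{B\setminus E}d\lesssim r^{n-2}R'^2e$. Outside $B_{2r}$ we have $\phi_{R'}\le\frac43(\phi_{R'}-\phi_{R'}(r))$, so by Cauchy--Schwarz the last integral is $\lesssim(|E|e)^{1/2}$. This proves the first bound.

The integral of $G_R$ over any sphere is $\lesssim R^{n-1}$, and its integral over $\R^n$ is $\lesssim R^n$. By symmetry in $x$ and $y$,
\[
\|f\|_R^2\le2\int_{E\Delta B}\int_{\{d(y)\le d(x)\}}G_R(x-y)\,dydx\lesssim R^{n-1}\int_{E\Delta B}\min\{d(x),R\}\,dx .
\]
If $R\le R'$, then $\min\{d,R\}\le\frac{R'}r\min\{d,r\}$, and \eqref{ed} yields the second bound.
\end{proof}

\begin{proposition}\label{upper}
Let $1-n<k<2$. For any points $b_j$, the function $f=\rho-\sum_j\rho_j^*(\cdot-b_j)$ satisfies
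\[
\int_0^\infty\|f\|_R^2\,R^{k-1}dR\lesssim P(\mathbf b).
\]
\end{proposition}

\begin{proof}
Write $f=\sum_jf_j$ with $f_j=\int_{J_j}(1_{E_t}-1_{B(b_j,r_t)})\,dt$, and let $R_l\le R<R_{l+1}$.

For the layers $j\le l$ we use the first bound of Lemma~\ref{set} with $R'=R_l$. The Minkowski and Cauchy--Schwarz inequalities give
\[
\Big\|\sum_{j\le l}f_j\Big\|_R^2\lesssim\Big(\sum_{j\le l}\int_{J_j}\big(|E_t|\,e_{R_l}(1_{E_t};b_j)\big)^{1/2}dt\Big)^2\le M_l\sum_{j\le l}e_{R_l}(\rho_j;b_j).
\]
After multiplication by $2^{lk}$, these terms sum to $P(\mathbf b)$.

For $j>l$ we use the second bound with $R'=R_j$. In the same way,
\[
\|f_j\|_R^2\lesssim|J_j|\,2^{l(n-1)}2^j\,e_{R_j}(\rho_j;b_j).
\]
Let $p_j:=2^{jk}M_j\,e_{R_j}(\rho_j;b_j)$, so that $\sum_jp_j\le P(\mathbf b)$. Since $|J_j|\sim2^{-jn}m_j\le2^{-jn}M_j$, we get
\[
2^{lk}\Big\|\sum_{j>l}f_j\Big\|_R^2\lesssim\Big(\sum_{j>l}2^{-(j-l)(n+k-1)/2}\sqrt{p_j}\Big)^2 .
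\]
Because $n+k-1>0$, Young's inequality for sequences bounds the sum over $l$ by $C\sum_jp_j$.
\end{proof}

Next we compute the cost of moving one ball against another. Let $\beta_r:=1_{B_r}/|B_r|$, and
\[
N(r,r';z):=\langle\beta_r,\beta_{r'}\rangle-\langle\beta_r,T_z\beta_{r'}\rangle,\qquad\tau(r,d):=\int_r^\infty\phi_R(d)R^{k-1}dR .
\]
The function $\tau$ is nonincreasing in $r$ and nondecreasing in $d$, and $\sqrt{\tau(r,\cdot)}$ is subadditive. A change of variables shows that
\begin{equation}\label{tau}
\tau(r,d)\le\lambda^{2-k}\tau(\lambda r,d)\qquad\text{for }\lambda\ge1 .
\end{equation}

\begin{lemma}\label{balls}
If $1-n<k<2$, then $N(r,r';z)\sim\tau(r\vee r',|z|)$, where $r\vee r'=\max\{r,r'\}$.
\end{lemma}

\begin{proof}
By symmetry and scaling we take $r\le r'=1$. The function $\mu=\beta_r*\beta_1$ is radially nonincreasing, has mass one, and vanishes outside $B_2$. By \eqref{kernel}, $N=c_k\int_0^\infty e_R(\mu;z)R^{k-1}dR$. For $R\ge16$, the excess equals $|z|^2/R^2$ if $|z|\le R/2$, and it is at least $\frac18$ otherwise. Hence $N\gtrsim\tau(16,|z|)\gtrsim\tau(1,|z|)$.

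For the upper bound, write $N=c_k'\int_0^\infty(h_R(0)-h_R(z))R^{k-1}dR$ with the even function $h_R=\mu*G_R$. For $R\ge1$ we have $0\le h_R\le1$ and $|\nabla^2h_R|\lesssim R^{-2}$, so $h_R(0)-h_R(z)\lesssim\phi_R(z)$.

For $R\le1$ we have $h_R\lesssim R^n$, and we claim that $|\nabla^2h_R|\lesssim R^{n-1}$ on $B_{1/4}$. If $r\ge\frac12$, put one derivative on $\beta_r$ and one on $\beta_1$, and use that $G_R$ has integral $\lesssim R^{n-1}$ over spheres. If $r<\frac12$, put one derivative on $\beta_1$ and one on $G_R$. Then $\nabla G_R$ is evaluated only at distance at least $\frac14$ from the origin, where it is exponentially small. This proves the claim, and so $h_R(0)-h_R(z)\lesssim R^{n-1}\min\{|z|^2,1\}$.

Since $k>1-n$, we conclude that $N\lesssim\min\{|z|^2,1\}+\tau(1,|z|)\lesssim\tau(1,|z|)$.
\end{proof}

It is convenient to label the level sets by mass. We have $r(u)\le R$ if and only if $u\le M(R)$, and so
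\[
\rho^*=\int_0^{M_\infty}\beta_{r(u)}\,du,\qquad\rho_j^*=\int_{M_{j-1}}^{M_j}\beta_{r(u)}\,du .
\]
Put $a(u):=a_j$ for $M_{j-1}<u\le M_j$. For such $u$ we have $\tau(r(u),d)\lesssim\sum_{l\ge j}2^{lk}\phi_{R_l}(d)$. Proposition~\ref{lower} therefore gives
\begin{equation}\label{Z}
Z:=\iint\tau\big(r(u)\vee r(v),|a(u)-a(v)|\big)\,dudv\lesssim S(\mathbf a)\lesssim D(\rho).
\end{equation}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm1}}}]
We have $\tilde\rho=\int\beta_{r(u)}(\cdot-a(u))\,du$. By Lemma~\ref{balls},
\[
\E[\rho^*]-\E[\tilde\rho]=\iint N\big(r(u),r(v);a(u)-a(v)\big)\,dudv\sim Z .
\]
With \eqref{Z}, this is the second part of \eqref{main}. The $W_+$ part of $\E[\tilde\rho]$ is finite by Riesz's inequality, so this identity also shows that the $W_-$ part is finite. Thus $\E[\rho-\tilde\rho]$ converges absolutely. By \eqref{Erep} and Propositions~\ref{upper} and~\ref{lower}, it is $\lesssim P(\mathbf a)\lesssim D(\rho)$.
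\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm2}}}]
Every layer $\rho_j$ is invariant under the given group. The point of least norm in the closed convex hull of the orbit of $a_j$ is fixed by the group, so it is $0$. Hence the orbit contains a point $a_j'$ with $|a_j'-a_j|\ge|a_j|$. By Lemma~\ref{center} and invariance, for $l\ge j$,
\[
m_j\phi_{R_l}(a_j)\le m_j\phi_{R_l}(a_j'-a_j)\lesssim e_{R_l}(\rho_j;a_j')=e_{R_l}(\rho_j;a_j).
\]
Using Lemma~\ref{center} again, we get $e_{R_l}(\rho_j;0)\lesssim e_{R_l}(\rho_j;a_j)$. Thus $P(\mathbf 0)\lesssim P(\mathbf a)\lesssim D(\rho)$, and Proposition~\ref{upper} gives \eqref{even}.

Now let $n\ge2$ and $k\le1-n$. Let $\rho_\epsilon=1_{A_\epsilon B_1}$ with $A_\epsilon=\operatorname{diag}(e^\epsilon,e^{-\epsilon},1,\dots,1)$. The function
\[
\epsilon\mapsto\E[\rho_\epsilon]=\iint_{B_1\times B_1}W(A_\epsilon(x-y))\,dxdy
\]
is smooth and maximal at $0$, so $D(\rho_\epsilon)=O(\epsilon^2)$. As $\epsilon\to0$, the measures $(\rho_\epsilon-1_{B_1})/\epsilon$ converge weakly to $\nu=(x_1^2-x_2^2)\,dS$ on the unit sphere. For small $R$ we have $\|\nu\|_R^2\sim R^{n-1}$. By \eqref{Erep} and Fatou's lemma, $\epsilon^{-2}\E[\rho_\epsilon-1_{B_1}]\to\infty$.

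Translations do not help. Indeed, $\E[T_a\rho^*-\rho^*]$ is nondecreasing in $|a|$, so for even $\rho$,
\[
\E[T_{a}\rho^*-\rho^*]^{1/2}\le\E[T_{a}\rho^*-T_{-a}\rho^*]^{1/2}\le2\,\E[T_a\rho-\rho^*]^{1/2}.
\]
Hence $\E[\rho-\rho^*]\le9\inf_a\E[T_a\rho-\rho^*]$.
\end{proof}

\section{Stability for a given profile}\label{sec4}

In this section $1-n<k<2$. By Fubini's theorem,
\begin{equation}\label{q}
q(u,d)=\int_0^{M_\infty}\tau(r(u)\vee r(v),d)\,dv=u\,\tau(r(u),d)+\int_u^{M_\infty}\tau(r(v),d)\,dv .
\end{equation}
So $q$ is nonincreasing in $u$, and $\sqrt{q(u,\cdot)}$ is subadditive. By Lemma~\ref{balls}, $\int q(u,|z|)\,du\sim\E[T_z\rho^*-\rho^*]<\infty$. Choosing $m$ in \eqref{kappa} so that the two integrals agree, we see that $\kappa\ge1$.

For any $a\in\R^n$ we have $\E[T_a\tilde\rho-\rho^*]=2\langle\rho^*-T_a\tilde\rho,\rho^*\rangle-(\E[\rho^*]-\E[\tilde\rho])$. Theorem~\ref{thm1} and Lemma~\ref{balls} then give
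\begin{equation}\label{reduce}
\E[T_a\rho-\rho^*]\lesssim D(\rho)+\int_0^{M_\infty}q\big(u,|a(u)-a|\big)\,du .
\end{equation}
To choose $a$ we need the following Hardy inequality. The costs in it are not homogeneous, so the side of the sequence that is cheaper to move depends on the length of the step.

\begin{lemma}\label{hardy}
Let $\Lambda$ be $\mathbb Z$ or the set of negative integers. For $i\in\Lambda$, let $\psi_i:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\psi_i(0)=0$ and $\sqrt{\psi_i}$ subadditive. Suppose that $\psi_i(d)\ge c_i\min\{d^2,1\}$ for some $c_i>0$. Suppose also that for some $K\ge1$ and all $i,d$,
\[
\min\Big\{\sum_{j\le i}\psi_j(d),\ \sum_{j\ge i}\psi_j(d)\Big\}\le K\psi_i(d).
\]
Then for all points $y_i\in\R^n$,
\[
\inf_a\sum_i\psi_i(|y_i-a|)\lesssim K^2\sum_i\psi_i(|y_i-y_{i-1}|).
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $d_i=|y_i-y_{i-1}|$ and $\theta=1+\frac1{2K}$. Call $i$ \emph{inner} if $\sum_{j\le i}\psi_j(d_i)\le\sum_{j\ge i}\psi_j(d_i)$, and \emph{outer} otherwise.

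Let $i$ be inner, and put $A_j=\sum_{l\le j}\psi_l(d_i)$. For every $j\le i$, the sum over $l\le j$ is again the smaller one, so $A_j\le K\psi_j(d_i)$. Hence $A_{j-1}\le(1-\frac1K)A_j$. Since $\theta(1-\frac1K)\le1-\frac1{2K}$, summation by parts gives
\begin{equation}\label{decay}
\sum_{j\le i}\theta^{i-j}\psi_j(d_i)=A_i+(\theta-1)\sum_{l\ge0}\theta^lA_{i-l-1}\le2A_i\le2K\psi_i(d_i).
\end{equation}
If $i$ is outer, the same argument gives $\sum_{j\ge i}\theta^{j-i}\psi_j(d_i)\le2K\psi_i(d_i)$.

Let $\mathcal I_j$ consist of the outer indices $i\le j$ and the inner indices $i>j$. Put $w_j=\sum_{i\in\mathcal I_j}\sqrt{\psi_j(d_i)}$. By Cauchy--Schwarz, $\sum_i\theta^{-|i-j|}\lesssim K$, \eqref{decay} and its outer version,
\[
\sum_jw_j^2\lesssim K\sum_j\sum_{i\in\mathcal I_j}\theta^{|i-j|}\psi_j(d_i)\lesssim K^2\sum_i\psi_i(d_i).
\]
In particular $w_j<\infty$, so $\sum_{i\in\mathcal I_j}d_i<\infty$. We may therefore define
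\[
a:=y_j-\sum_{i\le j,\ i\text{ outer}}(y_i-y_{i-1})+\sum_{i>j,\ i\text{ inner}}(y_i-y_{i-1}).
\]
The right side does not depend on $j$. By subadditivity, $\psi_j(|y_j-a|)\le w_j^2$, which finishes the proof.
\end{proof}

For the lower bound, fix $0<m<M_\infty$ and $z\in\R^n$. We split $\rho^*$ into a core and an envelope, and move the core:
\[
\rho_{\rm in}:=\int_0^m\beta_{r(u)}\,du,\qquad\rho_{\rm out}:=\rho^*-\rho_{\rm in},\qquad\rho^z:=T_z\rho_{\rm in}+\rho_{\rm out}.
\]
In general $\rho^z$ is not a rearrangement of $\rho^*$, but it is a limit of rearrangements.

\begin{lemma}\label{closure}
If $\Gamma(\rho^*)<\infty$, then $\inf_a\E[T_a\rho^z-\rho^*]\le\Gamma(\rho^*)\big(\E[\rho^*]-\E[\rho^z]\big)$.
\end{lemma}

\begin{proof}
Let $B$ be the centered ball of radius $r(m)+|z|$. Then $\rho^z=\rho^*$ outside $B$. Comparing the two functions ball by ball, we find that $\int_A\rho^z\le\int_{A^*}\rho^*$ for all measurable $A\subset B$, with equality for $A=B$. By the classical description of the weak closure of a rearrangement class (see \cite{Ryff,Burton}), this condition implies that $\rho^z|_B$ is the weak $L^1(B)$ limit of a sequence of rearrangements of $\rho^*|_B$. Extending them by $\rho^*$, we obtain densities $\rho^{(i)}$ with rearrangement $\rho^*$.

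Split $W=\min\{W,\lambda\}+(W-\lambda)_+$. By Riesz's inequality, the second kernel contributes at most $\E_{(W-\lambda)_+}[\rho^*]$ to each pairing of $\rho^{(i)}$ and $\rho^z$, and this tends to $0$ as $\lambda\to\infty$. The first kernel is continuous, so the pairings with it pass to the weak limit. Therefore $\E[\rho^{(i)}-\rho^z]\to0$ and $\E[\rho^{(i)}]\to\E[\rho^z]$. The claim follows from the definition of $\Gamma$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm3}}}]
\textbf{Upper bound.} Assume $\kappa<\infty$. If $M_\infty<\infty$, we multiply $\rho$ by a constant so that $M_\infty=1$. For integers $i$ with $2^i\le M_\infty$, let $I_i=(2^{i-1},2^i)$. Put
\[
\zeta(u):=\int_u^{M_\infty}\tau\big(r(v),|a(u)-a(v)|\big)\,dv,\qquad\text{so that}\quad2\int\zeta\,du=Z .\]
Let $u'\in I_{i-1}$, $u\in I_i$ and $d=|a(u)-a(u')|$. By \eqref{q} and subadditivity,
\[
q(u,d)\le u\,\tau(r(u),d)+2\zeta(u)+2\zeta(u').
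\]
Integrating, we obtain
\[
\frac1{|I_{i-1}|}\int_{I_{i-1}}\int_{I_i}q\big(u,|a(u)-a(u')|\big)\,dudu'\lesssim\int_{I_{i-1}\cup I_i}\zeta\,du .
\]
Choose $u_i\in I_i$ independently and uniformly at random, and put $y_i=a(u_i)$. Taking expectations, we see that some choice satisfies
\begin{equation}\label{choice}
\sum_i\int_{I_i}q\big(u,|a(u)-y_{i-1}|\big)\,du+\sum_i2^iq\big(u_i,|y_i-y_{i-1}|\big)\lesssim Z .
\end{equation}

Let $\Lambda=\{i:2^i<M_\infty\}$ and $\psi_i(d)=2^iq(2^i,d)$. As $q$ is nonincreasing in $u$,
\[
\int_{I_{i+1}}q(u,d)\,du\le\psi_i(d)\le2\int_{I_i}q(u,d)\,du,\qquad\psi_i(d)\le2^iq(u_i,d).
\]
Also $\psi_i(d)\ge\psi_i(1)\min\{d^2,1\}$. By \eqref{kappa} with $m=2^i$, the hypotheses of Lemma~\ref{hardy} hold with $K=3\kappa$. That lemma and \eqref{choice} give
\[
\inf_a\int_0^{M_\infty}q\big(u,|a(u)-a|\big)\,du\lesssim Z+\inf_a\sum_{i\in\Lambda}\psi_i(|y_i-a|)\lesssim\kappa^2Z .
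\]
By \eqref{Z} and \eqref{reduce}, $\Gamma\lesssim\kappa^2$.

\smallskip
\noindent\textbf{Lower bound.} Assume $\Gamma<\infty$. Fix $m$, and define
\[
X(z):=\E[T_z\rho_{\rm in}-\rho_{\rm in}],\qquad Y(z):=\E[T_z\rho_{\rm out}-\rho_{\rm out}],\qquad V(z):=\E[\rho^*]-\E[\rho^z].
\]
These are the integrals of $2N(r(u),r(v);z)$ over $\{u,v<m\}$, $\{u,v>m\}$ and $\{u<m<v\}$, respectively. Expanding the square gives
\[
\E[T_a\rho^z-\rho^*]=X(a+z)+Y(a)+V(a+z)+V(a)-V(z).
\]
One of $|a|$ and $|a+z|$ is at least $|z|/2$. Since $\tau(r,d/2)\ge\tau(r,d)/4$, Lemma~\ref{balls} yields
\begin{equation}\label{cut}
\inf_a\E[T_a\rho^z-\rho^*]\ge c(n,k)\min\{X(z),Y(z)\}-V(z).
\end{equation}
By Lemma~\ref{closure}, $\min\{X(z),Y(z)\}\lesssim(1+\Gamma)V(z)$. On the other hand, with $d=|z|$, Lemma~\ref{balls} and \eqref{q} give
\[
\int_0^mq(u,d)\,du\sim X(z)+V(z),\qquad\int_m^{M_\infty}q(u,d)\,du\sim Y(z)+V(z),\qquad V(z)\lesssim m\,q(m,d).
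\]
Hence $\kappa\lesssim1+\Gamma$.
\end{proof}

\begin{remark}\label{rmk_power}
Let $\rho^*=|x|^{-\gamma}1_{B_1}$ with $0<\gamma<\min\{n,n+\frac k2\}$. Then $\kappa<\infty$ if and only if $\gamma\ne n-1+\frac k2$. To see this, let $\alpha=n-\gamma$, and allow constants to depend on $\gamma$. We have $M(R)\sim\min\{R,1\}^\alpha$ and $r:=r(m)\sim m^{1/\alpha}$. With $p(R)=M(R)^2\phi_R(d)R^k$,
\[
\int_0^mq\,du=m\,q(m,d)+\int_0^rp\,\frac{dR}R,\qquad\int_m^{M_\infty}q\,du\le\int_r^\infty p\,\frac{dR}R,\qquad m\,q(m,d)\gtrsim p(r).
\]
On $(0,1)$, the function $p$ behaves like a power with exponent $2\alpha+k>0$ for $R<d$, and with exponent $2\alpha+k-2$ for $R>d$. If $2\alpha+k\ne2$, one of the two integrals of $p$ is $\lesssim p(r)$, so $\kappa<\infty$. If $2\alpha+k=2$, take $d$ small and $r=\sqrt d$. Then $q(u,d)\sim d^2/u$ whenever $r(u)\ge d$, so the quotient in \eqref{kappa} is $\gtrsim\log(1/d)$.
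\end{remark}

\section{Stability for the Newtonian potential, and the dual inequality}\label{sec5}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm4}}}]
By multiplication and dilation we may assume $\|\rho\|_1=R_h=1$. Then $\|\rho\|_\infty\gtrsim1$. Since $\rho^*(3)\,|B_3\setminus B_1|\le\frac12$, we have
\[
M(3)\ge\int_{B_1}\big(\rho^*-\rho^*(3)\big)\,dx\ge\frac14 .
\]
Thus $r(v)\le3$ for $v\le\frac14$. Averaging over $v\in(0,\frac14)$ in \eqref{Z}, we find a point $a=a(v)$ with
\[
\int_0^1\tau\big(r(u)\vee3,|a(u)-a|\big)\,du\le4Z .
\]
Note that $\int_0^1r(w)^{-n}dw=|B_1|\,\|\rho\|_\infty$. By \eqref{q} and \eqref{tau}, with $2-k=n$,
\[
q(u,d)\le\tau(r(u)\vee3,d)\int_0^1\max\{1,3/r(w)\}^n\,dw\lesssim\|\rho\|_\infty\,\tau(r(u)\vee3,d).
\]
Now \eqref{reduce} and \eqref{Z} give \eqref{newton}.

For sharpness we modify the spike of \cite{YY}, giving it a different mass and moving it only by its own radius. Let $m=\epsilon^{n/2}$, $|z|=\epsilon$, and $\rho=\beta_1+m\,T_z\beta_\epsilon$. For small $\epsilon$ we have $\rho^*=\beta_1+m\beta_\epsilon$, so $\rho=\rho^z$ in the notation of Section~\ref{sec4}. Moreover $\|\rho\|_1\sim R_h\sim1$ and $\|\rho\|_\infty\sim1/m$. By Lemma~\ref{balls},
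\[
X(z)\sim m^2\epsilon^{2-n}=\epsilon^2,\qquad Y(z)\sim\epsilon^2,\qquad D(\rho)=V(z)\sim m\epsilon^2 .
\]
By \eqref{cut}, $\inf_a\E[T_a\rho-\rho^*]\gtrsim\epsilon^2\sim\|\rho\|_\infty D(\rho)$ for small $\epsilon$.
\end{proof}

\begin{remark}
The same example with $m=\epsilon^{(2-k)/2}$ shows that \eqref{guo} cannot hold for all densities with $c=c(n,k)$, for any $n\ge1$ and $1-n<k<2$. This includes the Newtonian potential in dimensions one and two, which the counterexample in \cite{YY} does not cover.
\end{remark}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm5}}}]
(a) The scalar product of $U$ and $W*\rho$ associated with $\|\cdot\|$ is $\int U\rho$. So for every rearrangement $\rho$ of $\rho_0$,
\[
\|U\|^2-2\int U\rho+\|U_0\|^2=\|U-W*\rho\|^2+D(\rho).
\]
By the triangle and Cauchy--Schwarz inequalities,
\[
\inf_a\|T_aU-U_0\|^2\le\Big(\|U-W*\rho\|+\sqrt{\Gamma D(\rho)}\Big)^2\le(1+\Gamma)\big(\|U-W*\rho\|^2+D(\rho)\big).
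\]
It remains to choose $\rho$ with level sets nested with those of $U$, so that $\int U\rho=\int U^*\rho_0$.

(b) Let $U=W*\rho$ and $U_1=W*\rho^*$. Since $s\le1$, the P\'olya--Szeg\H o inequality $\|U^*\|\le\|U\|$ holds \cite{AL}. The bracket in (a) equals
\[
\|U\|^2-\|U^*\|^2+\|U^*-U_0\|^2\le2\big(\|U\|^2-\|U^*\|^2+\|U^*-U_1\|^2\big)+2\|U_1-U_0\|^2 .
\]
The last term is $2\E[\rho^*-\rho_0]$. The parenthesis equals $\E[\rho]-2\int U^*\rho^*+\E[\rho^*]$. This is at most $D(\rho)$, because $\int U^*\rho^*\ge\int U\rho=\E[\rho]$. Part (a) now gives the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALM} P. Acampora, J. Lamboley and I. Mazari-Fouquer, \emph{Sharp stability for the Talenti inequality}, arXiv:2610.31369.
\bibitem{AL} F. J. Almgren and E. H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989).
\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).
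\bibitem{BC} A. Burchard and G. R. Chambers, \emph{Geometric stability of the Coulomb energy}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{BC2} A. Burchard and G. R. Chambers, \emph{A stability result for Riesz potentials in higher dimensions}, preprint (2020).
\bibitem{BG} A. Burchard and Y. Guo, \emph{Compactness via symmetrization}, J. Funct. Anal. 214 (2004).
\bibitem{Burton} G. R. Burton, \emph{Rearrangements of functions, maximization of convex functionals, and vortex rings}, Math. Ann. 276 (1987).
\bibitem{Carlen} E. A. Carlen, \emph{Duality and stability for functional inequalities}, Ann. Fac. Sci. Toulouse Math. 26 (2017).
\bibitem{CM} E. A. Carlen and F. Maggi, \emph{Stability for the Brunn--Minkowski and Riesz rearrangement inequalities, with applications to Gaussian concentration and finite range non-local isoperimetry}, arXiv:1507.03454.
\bibitem{Cheeger} J. Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, in Problems in Analysis, Princeton Univ. Press, 1970.
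\bibitem{Christ} M. Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007.
\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, arXiv:1909.04595.
\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem{FP} N. Fusco and A. Pratelli, \emph{Sharp stability for the Riesz potential}, ESAIM Control Optim. Calc. Var. 26 (2020).
\bibitem{Lemou} M. Lemou, \emph{Extended rearrangement inequalities and applications to some quantitative stability results}, Comm. Math. Phys. 348 (2016).
\bibitem{Lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977).
\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.
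\bibitem{Ryff} J. V. Ryff, \emph{Orbits of $L^1$-functions under doubly stochastic transformations}, Trans. Amer. Math. Soc. 117 (1965); \emph{Extreme points of some convex subsets of $L^1(0,1)$}, Proc. Amer. Math. Soc. 18 (1967).
\bibitem{YY} X. Yan and Y. Yao, \emph{Sharp stability for the interaction energy}, arXiv:2008.07502.
\end{thebibliography}

\end{document}
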